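\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{The $^7$Be Solar Neutrino Line is Shifted by 1.09 keV, Not 1.29 keV}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The mean energy of the $^7$Be neutrino line is a thermometer for the
solar core, but its accepted calibration misses an electrostatic energy
of 0.24~keV. Exact many-body sum rules for the mean and the width of the
line show that the screening potential at the nucleus is not passed on to
the neutrino. The remaining effect of the mean screening cloud is bounded
to all orders. The shift from the laboratory energy is
$1.09\pm0.02$~keV, in place of 1.29~keV. A temperature inferred with the
older calibration would be 14\% too low.
\end{abstract}

\maketitle

This letter derives the relation between the mean energy of $^7$Be solar
neutrinos and the temperature at which they are made, treating the
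capturing nucleus and the surrounding plasma as one quantum system.
Bahcall proposed this thermometer and predicted a shift of
$1.29\pm0.01$~keV from the laboratory energy~\cite{B93}. His full
calculation~\cite{B94} claimed an accuracy of a few percent, and its
results remain in use~\cite{Use}. It estimated the effect of the screening
energy classically, at $-0.004$~keV, and left the quantum calculation as
an open problem. I find that the effect is about sixty times larger.

The line is emitted in the ground-state transition
\begin{equation}
e^-+{}^7{\rm Be}\ \to\ {}^7{\rm Li}+\nu_e .
\label{reaction}
\end{equation}
As in Ref.~\cite{B93}, let $q$ be the neutrino energy and $q_{\rm lab}$
its value for a decay between the ground states of the neutral atoms. For
standard solar conditions, the result is
\begin{equation}
\Delta\equiv\langle q-q_{\rm lab}\rangle=(1.09\pm0.02)\ {\rm keV}.
\label{result}
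\end{equation}
The derivation has three parts: sum rules that are exact for a
nonrelativistic Coulomb plasma, an inequality that is proved for electrons
in a mean screening field, and leading-order estimates of a few remaining
terms, none larger than 0.02~keV. The error in Eq.~(\ref{result}) is the
estimated uncertainty of those terms and of the solar input.

The physical reason for the change is simple. I use atomic units (energy
unit 27.21~eV), with $\beta=1/T$, nuclear charge $Z=4$, and inverse Debye
length $\kappa$. The screening cloud holds the nucleus at a potential
$\Phi(0)\simeq-Z\kappa$. An electron that reaches the nucleus therefore has
an extra potential energy $Z\kappa=0.24$~keV. Capture, however, lowers the
nuclear charge by one unit in the same potential, and this costs exactly
the same energy. Counting the electron's energy from the distant plasma
and giving all of it to the neutrino keeps the gain and omits the cost.
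The cost is the same if the cloud is given time to relax, since the Debye
free energies of the three charges combine to
$[Z^2+1-(Z-1)^2]\kappa/2=Z\kappa$.

Related effects are known for capture \emph{rates}. Gruzinov and
Bahcall~\cite{GB} and Brown and Sawyer~\cite{BS} showed that screening
multiplies the electron density at a solar $^7$Be nucleus by approximately
$e^{-\beta Z\kappa}$, and they avoided any division into bound and
continuum states. I follow them in that respect. Sawyer~\cite{Sawyer} gave
a general many-body formula for the rate, and screening shifts of the
threshold and of the electron energy are included in presupernova
calculations~\cite{SN}. To my knowledge, none of this work has been
carried over to the energy of the solar line. The sum rules below are of
the closure type used by Serber and Snyder for beta decay and by Koltun for
nucleon removal~\cite{Closure}.

Let ${\bf r}$ be the position of one electron relative to the $^7$Be
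nucleus, and let ${\bf R}$, ${\bf P}$ and $M$ be the center of mass,
momentum and mass of this pair. The initial Hamiltonian is
\begin{equation}
H_i=h+\frac{P^2}{2M}+H_{\rm pl}+V({\bf r},{\bf R}),\qquad
h=-\frac12\nabla_r^2-\frac Zr .
\end{equation}
Here $H_{\rm pl}$ describes all the other electrons and ions, and $V$ is
their full Coulomb interaction with the pair. At ${\bf r}=0$ the pair is a
point charge $Z-1$, which is the charge of the daughter. The final
Hamiltonian is therefore
\begin{equation}
H_f=\frac{P^2}{2M}+H_{\rm pl}+V(0,{\bf R}).
\label{Hf}
\end{equation}
(I neglect relative mass differences of order $10^{-4}$ in the kinetic
terms.) Write $q=q_0+\omega$, where $q_0$ is the neutrino energy for a bare
nucleus and an electron at rest in vacuum, recoil included. The total
binding energies of the Be and Li atoms give
$q_0-q_{\rm lab}=196$~eV~\cite{B94}.

The weak interaction acts at ${\bf r}=0$. Emission of a neutrino with
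momentum ${\bf p}$ turns an eigenstate $\Psi_i$ of $H_i$ into
$\chi_i=e^{-i{\bf p}\cdot{\bf R}}\Psi_i|_{r=0}$. The spins are
unpolarized, and summing over identical electrons changes only the
normalization. Apart from a slowly varying phase-space factor, which is
restored later, the spectrum is
\begin{equation}
S(\omega)\propto\sum_{i,f}e^{-\beta E_i}\,|\langle f|\chi_i\rangle|^2\,
\delta\!\left(\omega-E_i+E_f-\frac{p^2}{2M}\right).
\label{S}
\end{equation}
Now let $r\to0$ in $H_i\Psi_i=E_i\Psi_i$. The two terms of $h\Psi_i$ are
separately singular, but their sum has a limit because the rest of the
equation does. Using Eq.~(\ref{Hf}) and
${\bf P}e^{-i{\bf p}\cdot{\bf R}}=e^{-i{\bf p}\cdot{\bf R}}({\bf P}-{\bf p})$,
one finds
\begin{equation}
\left(E_i-H_f+\frac{p^2}{2M}\right)\chi_i
=e^{-i{\bf p}\cdot{\bf R}}
\left[\left(h+\frac{{\bf p}\cdot{\bf P}}{M}\right)\Psi_i\right]_{r=0}.
\label{identity}
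\end{equation}
All interactions with the plasma have canceled. Where a third particle
meets the pair, both sides have at worst a Coulomb singularity, which is
square integrable.

By completeness of the final states, the scalar product of
Eq.~(\ref{identity}) with $\chi_i$ gives the first moment of $S$, and its
squared norm gives the second. Terms odd in ${\bf p}$ vanish by isotropy.
Hence
\begin{equation}
\langle\omega\rangle=\frac{(h\gamma)(0,0)}{\gamma(0,0)},\qquad
\langle\omega^2\rangle=\frac{(h\gamma h)(0,0)}{\gamma(0,0)}
+\frac{p^2\langle P_z^2\rangle}{M^2},
\label{sumrules}
\end{equation}
where $\gamma({\bf r},{\bf r}')$ is the equilibrium density matrix of the
pair in its relative coordinate. The last term is the Doppler broadening,
with $\langle P_z^2\rangle=MT$ for a classical nucleus. These sum rules
hold at any coupling and any degeneracy. They include every excitation of
the plasma caused by the capture, yet the operator in them is the
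\emph{unscreened} Hamiltonian $h$.

I first evaluate $\gamma$ for electrons that move in the mean potential
$\Phi(r)$ of the cloud. Put $W(r)=\Phi(r)-\Phi(0)$. Then
\begin{equation}
\gamma=\frac{2}{z^{-1}e^{\beta(h-W)}+1},\qquad z=z_\infty e^{\beta\Phi(0)},
\label{gamma}
\end{equation}
where $z_\infty$ is the electron fugacity far from the nucleus. Since
$W(0)=0$, the operator $h$ in Eq.~(\ref{sumrules}) may be replaced by
$h-W$. Define
\begin{equation}
K_W(\tau)=\langle{\bf r}=0|e^{-\tau(h-W)}|{\bf r}=0\rangle,\qquad
E_W(\tau)=-\frac{d\ln K_W}{d\tau}.
\end{equation}
Expanding Eq.~(\ref{gamma}) in powers of $z$ gives the mean-field value
$\bar\omega$ of $\langle\omega\rangle$:
\begin{equation}
\bar\omega=\frac{\sum_{j\ge1}(-z)^{j-1}R_jE_j}{\sum_{j\ge1}(-z)^{j-1}R_j},
\qquad E_j=E_W(j\beta),\quad R_j=\frac{K_W(j\beta)}{K_W(\beta)} .
\label{fermi}
\end{equation}
The large quantity $\Phi(0)$ appears only in $z$. For Boltzmann
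statistics, $\bar\omega=E_W(\beta)$, and it drops out altogether.

For $W=0$, denoted by the subscript $C$, these functions are known
explicitly. The Coulomb Green function with one point at the origin, at
energy $-k^2/2$, is $\Gamma(1-\nu){\cal W}_{\nu,1/2}(2kr)/2\pi r$, where
$\nu=Z/k$ and ${\cal W}$ is Whittaker's function~\cite{Hostler}. As
$r\to0$, its $k$-dependent part tends to
$-[k+2Z\ln k+2Z\psi(1-\nu)]/2\pi$. Expand the digamma function $\psi$ in
powers of $\nu$, and invert the Laplace transform in $k^2/2$ term by term.
With $x=Z\sqrt{\tau/2}$, this gives
\begin{equation}
K_C=\frac{w(x)}{(2\pi\tau)^{3/2}},\qquad
w=1+2\sqrt\pi\,x+4\sqrt\pi\sum_{l\ge2}
\frac{\zeta(l)\,x^l}{\Gamma\!\left(\frac{l-1}2\right)},\qquad
E_C=\frac{1}{2\tau}\left(3-\frac{xw'}{w}\right).
\label{coulomb}
\end{equation}
The series contains the continuum and all the bound states. At
$\tau=0.0215$ it gives $w=4.59$, in agreement with the sum over states in
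Ref.~\cite{GB}.

The effect of $W$ can be bounded without a model of screening. Assume only
that the cloud is spherical, that its net charge inside any sphere about
the nucleus lies between $-Z$ and 0, and that its electron density nowhere
exceeds $n_0$. By Gauss's law,
\begin{equation}
0\le W'(r)\le\min\left(\frac{4\pi}{3}n_0r,\ \frac Z{r^2}\right).
\label{hyp}
\end{equation}
For every such cloud and every $\tau>0$,
\begin{equation}
0\ \le\ E_C(\tau)-E_W(\tau)\ \le\ \frac{2\pi}{3}\,n_0\tau .
\label{bound}
\end{equation}

To prove this, write $K_W$ as a Feynman--Kac integral over Brownian paths
that leave the origin and return after a time $\tau$. The weight is
$\exp\int_0^\tau U(r(t))\,dt$, with $U=Z/r+W$. Cut off $1/r$ at short
distances and divide the time into steps $\epsilon$; the inequalities below
survive when both regulators are removed. For free paths, the radii
$r_1,\dots,r_N$ have a density proportional to
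\begin{equation}
r_1\,r_N\prod_{l=1}^{N}e^{-r_l^2/\epsilon}\,
\prod_{l=1}^{N-1}\sinh\frac{r_lr_{l+1}}{\epsilon}.
\label{density}
\end{equation}
Because $y\coth y$ is increasing, all mixed second derivatives of the
logarithm of this density are nonnegative. Multiplication by functions of
single radii, such as the potential weights, preserves that property. The
Fortuin--Kasteleyn--Ginibre inequality~\cite{FKG} then applies: any two
increasing functions of the radii have nonnegative covariance. In
particular, reweighting by an increasing function raises the mean of every
increasing function. Denote averages over the free, Coulomb and screened
paths by the subscripts $0$, $C$ and $W$.

For the left inequality, note that
$K_W(\tau)/K_C(\tau)=\langle\exp\int_0^\tau W\,dt\rangle_C$. Take a Coulomb
path of longer duration $\tau'$, and condition on $r(\tau)=a$. Its part
before $\tau$ is distributed as a Coulomb path of duration $\tau$,
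reweighted by the increasing function $\sinh(ar_N/\epsilon)/r_N$. Since $W$
is increasing, the mean of $\exp\int_0^\tau W\,dt$ is at least as large as
for the shorter path, whatever the value of $a$. The remaining factor
$\exp\int_\tau^{\tau'}W\,dt$ is at least 1. Thus $K_W/K_C$ is
nondecreasing in $\tau$, which means that $E_W\le E_C$.

For the right inequality, rescale the path to unit duration,
$r(t)=\sqrt\tau\,b(t/\tau)$, and differentiate with respect to $\tau$. With
the averages now taken also over the time along the path,
\begin{equation}
E_W=\frac3{2\tau}-\frac Z2\left\langle\frac1r\right\rangle_W
-\left\langle W+\frac r2W'\right\rangle_W .
\label{virial}
\end{equation}
The screened paths are Coulomb paths reweighted by an increasing function,
so $\langle1/r\rangle_W\le\langle1/r\rangle_C$. They are also free paths
reweighted by a decreasing function, because $U'\le0$ by Eq.~(\ref{hyp}).
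Hence $\langle r^2\rangle_W\le\langle r^2\rangle_0=\tau/2$. Finally,
Eq.~(\ref{hyp}) gives $W+rW'/2\le4\pi n_0r^2/3$. Subtracting
Eq.~(\ref{virial}) from its counterpart for $W=0$ completes the proof.

Three solar quantities are needed to obtain numbers. The electron density
averaged over the $^7$Be flux is $n_e=7.2$, or
$4.9\times10^{25}\,{\rm cm}^{-3}$; this follows from the mean matter
potential, $6.16\times10^{-12}$~eV, tabulated in Ref.~\cite{HLS}. The
inverse Debye length is $\kappa=2.2$~\cite{GB}. For the flux-weighted
temperature I take $T=1.22\pm0.01$~keV ($14.2\times10^6$~K). I have not
computed a new solar model. As shown below, this is the temperature at
which the older prescription reproduces its published shift, so the two
calculations refer to the same Sun.

With these values $\beta=0.02230$. The ideal Fermi gas relation gives
$z_\infty=0.202$, and so $z=0.166$. Table~\ref{tab1} lists the Coulomb
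quantities. For $W=0$, Eq.~(\ref{fermi}) gives $\bar\omega=915$~eV, of
which 845~eV is the Boltzmann value and 70~eV is due to degeneracy. The
electron density is greatest at the nucleus, where it equals
$2zK_W(\beta)\sum_j(-z)^{j-1}R_j$. This is 26.9 for $W=0$, and
Eq.~(\ref{bound}) allows an increase of at most 1.5\%. I therefore set
$n_0=27.5$, for which $d\equiv2\pi n_0\beta/3=35$~eV.

\begin{table}
\caption{Coulomb quantities from Eq.~(\ref{coulomb}) at $\tau=j\beta$, for
$T=1.22$~keV ($x=0.4224\sqrt j$). The last column is the energy variance
of each term.}
\label{tab1}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$j$ & $w$ & $R_j^C$ & $E_j^C$ (eV) & $-dE_C/d\tau$ (keV$^2$)\\ \hline
1 & 4.731 & 1 & 845.1 & 1.680\\
2 & 9.340 & 0.6980 & 194.5 & 0.365\\
3 & 15.997 & 0.6508 & 5.5 & 0.144\\
4 & 25.48 & 0.6732 & $-78.6$ & 0.072\\
\end{tabular}
\end{ruledtabular}
\end{table}

The bound extends to Fermi statistics. Equation~(\ref{bound}) and its
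integral over $\tau$ give
\begin{equation}
E_j^C-jd\le E_j\le E_j^C,\qquad
R_j^C\le R_j\le R_j^C\,e^{\beta d(j^2-1)/2},
\label{ranges}
\end{equation}
and Eq.~(\ref{fermi}) can be rearranged as
\begin{equation}
\bar\omega-E_1=\sum_{j\ge2}(-1)^jz^{j-1}R_j\,(\bar\omega-E_j).
\label{alt}
\end{equation}
Pauli blocking removes low energies preferentially, so $\bar\omega\ge E_1$.
The $E_j$ decrease with $j$ because $\ln K_W$ is convex. The series
therefore alternates.

Its terms also decrease. By Eq.~(\ref{hyp}), $W\le3Z/2r_0$ with
$r_0=(3Z/4\pi n_0)^{1/3}$. The spectrum of $h-W$ thus lies above
$-B$, where $B=Z^2/2+3Z/2r_0=718$~eV. The ratio of successive terms is at
most $ze^{\beta B}(E_1+B)/(E_1-E_2)<0.75$. Stopping Eq.~(\ref{alt}) at
$j=3$ therefore gives a lower bound, and stopping at $j=4$ gives an upper
bound. Inserting the least favorable values from Eq.~(\ref{ranges}), I
obtain
\begin{equation}
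868\ {\rm eV}\le\bar\omega\le931\ {\rm eV}
\label{window}
\end{equation}
for every cloud that obeys Eq.~(\ref{hyp}). A shift of 1.29~keV would
require $\bar\omega\simeq1090$~eV.

The remaining steps are estimates. To locate $\bar\omega$ within the
interval, take the charge density of the cloud near the nucleus to be
$-n_0e^{-2Zr}$. This has the right value and slope at the origin, where the
ions are excluded and the electrons obey the cusp condition~\cite{Kato}. A
free path spends a time $4re^{-2r^2/\tau}dr$ in the shell $dr$. To first
order in $W$, with free paths,
\begin{equation}
E_C-E_W\simeq\frac{d}{d\tau}\int_0^\infty4re^{-2r^2/\tau}W\,dr
=2\pi n_0\tau\sum_{l\ge0}
\frac{(-2x)^l\,\Gamma(3+l/2)}{l!\,(l+2)(l+3)} .
\end{equation}
This is 0.53 of the upper limit in Eq.~(\ref{bound}) at $\tau=\beta$, and
0.42 of it at $\tau=2\beta$. In Eq.~(\ref{fermi}) it lowers $\bar\omega$ by
16~eV, to the middle of the interval.

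Exchange between electrons adds to $\gamma$, at lowest order, the term
$2z^2\int_0^\beta dt\,e^{-(\beta-t)h}Xe^{-th}$, where
$X({\bf r},{\bf r}')=\langle{\bf r}|e^{-\beta h}|{\bf r}'\rangle/
|{\bf r}-{\bf r}'|$. Let
$J(\tau)=\int_0^\tau dt\,\langle0|e^{-(\tau-t)h}Xe^{-th}|0\rangle$. The
first sum rule then changes by
$z[\langle0|Xe^{-\tau h}|0\rangle/K_C-(J/K_C)']$, evaluated at
$\tau=\beta$. Both matrix elements describe one closed path of duration
$\tau+\beta$, with a Coulomb factor joining two points separated by a time
$\beta$. I replace this factor by its free-path mean,
$v=[2(\beta+\tau)/\pi\beta\tau]^{1/2}$, so that
$J=\tau vK_C(\tau+\beta)$. The change is
\begin{equation}
-\frac{2zR_2^C}{\sqrt{\pi\beta}}
\left[\beta(E_1^C-E_2^C)-\frac14\right]=-7\ {\rm eV}.
\end{equation}
For $Z=0$ this reduces to $-\pi n_e\beta/2$, the exchange correction to the
kinetic energy per electron of a dilute uniform gas.

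Fluctuations of the cloud are less important. Treat them as a static
Gaussian potential $\delta\Phi$ with the Debye covariance, which at small
separations is ${\rm const}-T\kappa^2|{\bf r}-{\bf r}'|/2$. Each path
acquires the weight
$\exp\{\beta\,\delta\Phi(0)+\int_0^\tau[\delta\Phi({\bf r}(t))
-\delta\Phi(0)]dt\}$. For free paths, averaging this weight adds the
$\tau$-dependent term
$\frac12\kappa^2\sqrt{\pi/8}\,\tau^{3/2}(\tau T/2-1)$ to $\ln K_W$. The mean
energy rises by $(\kappa^2/8)\sqrt{\pi\beta/8}\simeq2$~eV. The smallness of
this term is consistent with the simulations of the rate in
Ref.~\cite{GB}.

Three kinematic corrections complete the calculation. The second sum rule
and Table~\ref{tab1} give, for $W=0$, a variance of 1.78~keV$^2$ from the
electrons and 0.14~keV$^2$ from the Doppler effect. The rms width is thus
1.38~keV. The phase-space factor $q^2$ raises the mean by twice the
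variance divided by $q$, or 4~eV. Relativity multiplies the electron
density of states at the nucleus by $1+\eta\omega/m_ec^2$, where $\eta$
runs from $5/4$ for free electrons to 2 for slow electrons in the Coulomb
field; this adds about 6~eV. The gravitational redshift from the core is
$1.0\times10^{-5}$, or $-9$~eV.

Table~\ref{tab2} collects the contributions, which sum to
Eq.~(\ref{result}). I have assigned to each of the three estimated plasma
terms an uncertainty about as large as the term itself, or larger. The
uncertainty of the degeneracy term corresponds to 5\% in $z$. If the
estimate for the cloud is replaced by the proved interval~(\ref{window}),
with the other terms at their central values, $\Delta$ lies between 1.06
and 1.12~keV.

\begin{table}
\caption{Contributions to the shift, in eV. Uncertainties are added in
quadrature.}
\label{tab2}
\begin{ruledtabular}
\begin{tabular}{lrr}
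Source & Value & Uncertainty\\ \hline
Atomic binding in the laboratory, $q_0-q_{\rm lab}$ & 196 & \\
Coulomb thermal energy, $E_C(\beta)$ (error from $T$) & 845 & 11\\
Electron degeneracy & 70 & 4\\
Field of the mean cloud & $-16$ & 15\\
Exchange & $-7$ & 7\\
Fluctuations & 2 & 5\\
Phase space, relativity and redshift & 1 & 2\\ \hline
Total & 1091 & 21\\
\end{tabular}
\end{ruledtabular}
\end{table}

The older value can be recovered from the same input. Reference~\cite{B94}
combines unscreened continuum electrons with one screened bound level at
$-0.06$~keV~\cite{IKS}. Removing the bound states from
Eq.~(\ref{coulomb}) leaves a continuum with weight $w=3.23$ and mean energy
1.327~keV. The $1s$ level has weight 1.278, which screening reduces by a
factor of 0.62~\cite{GB}. The ratio of bound to continuum captures is then
$f=0.245$ for Boltzmann statistics, and $f=0.217$ when the Fermi occupation
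of the level is included. With the latter value and the phase-space
correction, the older prescription gives
\begin{equation}
\Delta_{\rm old}=\left(0.196+\frac{1.327-0.06f}{1+f}+0.004\right){\rm keV}
=1.28\ {\rm keV},
\end{equation}
within 0.01~keV of the published number.

The Boltzmann case isolates the origin of the difference. With $f=0.245$,
the mean electron energy measured from the distant plasma is 1.05~keV.
Subtracting $Z\kappa=0.24$~keV leaves 0.81~keV, compatible with the range
0.81--0.85~keV that Eq.~(\ref{bound}) allows for $E_W(\beta)$. The two
calculations thus agree about the electrons. They differ by the energy
needed to change the charge of the nucleus. Degeneracy, which the older
calculation included only for the bound level, makes up part of that loss.

The calibration of the thermometer follows by differentiating
Eq.~(\ref{fermi}). Table~\ref{tab1} gives $dE_C/dT=1.13$, and the
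density-dependent terms lower the slope slightly. In terms of the
flux-weighted means $\bar T$ and $\bar n_e$,
\begin{equation}
\Delta\simeq1.09\ {\rm keV}+1.1\,(\bar T-1.22\ {\rm keV})
+0.05\ {\rm keV}\left(\frac{\bar n_e}{7.2}-1\right).
\label{thermometer}
\end{equation}
The curvature is small: a spread of 0.1~keV in temperature over the
emitting region changes $\Delta$ by about 1~eV, which justifies using mean
conditions. The older prescription has nearly the same slope, so the
0.2~keV difference between the two does not depend on the precise value
adopted for $\bar T$. The theoretical error in Eq.~(\ref{thermometer})
corresponds to about 1.5\% in $\bar T$. Reading a shift of 1.09~keV with the
older calibration would give a temperature 14\% too low, an error larger
than the 10\% goal of the bromine experiment outlined in Ref.~\cite{B93}.

An experiment can obtain its reference energy in two ways. The Penning-trap
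value $Q=861.963(23)$~keV~\cite{Trap}, less 0.057~keV of recoil, fixes
$q_{\rm lab}$. The mean energy of the solar line is then predicted to be
$863.00\pm0.03$~keV. Alternatively, the detector can be exposed to a
terrestrial $^7$Be source. The mean energy of such a source is below
$q_{\rm lab}$, because capture usually leaves the lithium atom with a
$K$-shell hole. The first sum rule applies to the atom as well. For the
dominant $K$ capture, in the Hartree--Fock approximation, it gives
$\varepsilon_{1s}-\langle1/r\rangle_{1s}-2\langle1/r\rangle_{2s}
=-4.733-3.682-1.045$~\cite{HF}, or $-257$~eV. This is about 0.06~keV below
the $-196$~eV that corresponds to $q_{\rm lab}$. The directly measured
difference between the Sun and an atomic source should therefore be about
1.15~keV. This offset is separate from the plasma effect and would have to
be added to the older prediction too.

A lithium detector is especially sensitive to the correction, since its
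threshold lies inside the line. Moving the line down by 0.2~keV reduces
the fraction of neutrinos that can be absorbed, so the cross section of
$19\times10^{-46}\,{\rm cm}^2$ given in Ref.~\cite{B93} should be revised
downward. Its new value depends on the full profile rather than on two
moments, and I have not calculated it here.

\end{document}
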